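\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title{Short proofs of global existence and blow-up for the one-dimensional Keller-Segel model with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bournaveas and Calvez showed that the one-dimensional Keller-Segel model with diffusion of order $\alpha\leq 1$ has global solutions for data that are small in $L^{1/\alpha}$, and that concentrated data blow up when $\alpha<1$. We give short, self-contained proofs of both theorems. Global existence follows from one application of Chebyshev's inequality, which controls all the $L^p$ norms at once. Blow-up follows from the evolution of the truncated distance between two cells, and requires no symmetry. The range $1<\alpha\leq 2$ is also covered.
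\end{abstract}

\noindent{\bf Keywords.} Chemotaxis, fractional diffusion, global existence, blow-up, two-particle moment.

\section{Introduction}

Cells that emit a chemical signal and move up its gradient tend to form clusters, while their random motion tends to disperse them. The Keller-Segel system is the basic macroscopic description of this competition. In the plane, with Brownian cells, the outcome is decided by the total mass \cite{JL,BDP}. On the line Brownian diffusion always prevails, and the question becomes interesting when the cells perform L\'evy flights instead. The cell density $\rho$ and the signal $c$ then obey
\begin{subequations}\label{frKS}
\begin{align}
\partial_t \rho & = - \Lambda^{\alpha} \rho - \partial_x ( \rho\, \partial_x c )\, , \quad t>0\, , \quad x\in \R\, , \\
- \partial^2_{xx} c & = \rho \, .
\end{align}
\end{subequations}
Here $0<\alpha\leq 2$ and $\Lambda^\alpha$ is the Fourier multiplier $|\xi|^\alpha$. For $\alpha<2$,
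\begin{equation}\label{eq:Lambda}
\Lambda^\alpha f(x) = \frac{c_\alpha}{2}\int_\R \frac{2f(x)-f(x+h)-f(x-h)}{|h|^{1+\alpha}}\, dh\, ,\qquad c_\alpha=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}{2}\, .
\end{equation}
As in \cite{BC}, the initial density $\rho_0$ is always non-negative with finite mass $M>0$, and the signal gradient is $\partial_x c=-u$, where
\[
u=\tfrac12 \sgn * \rho\, ,\qquad\text{so that}\qquad \partial_x u=\rho\, ,\qquad \norm{u}{L^\infty}\leq \tfrac12\norm{\rho}{L^1}\, .
\]
A \emph{weak solution} on $[0,T)$ is a measurable function $\rho\geq0$ such that, for all $t\in[0,T)$ and $\phi\in C_c^\infty(\R)$, we have $\int\rho(t)\,dx=M$ and
\begin{equation}\label{eq:weak}
\int_\R \phi\,\rho(t)\,dx=\int_\R\phi\,\rho_0\,dx-\int_0^t\!\!\int_\R\left(\Lambda^\alpha\phi+u\,\phi'\right)\rho\,dx\,ds\, .
\end{equation}
Regular solutions are in particular weak solutions.

Escudero \cite{E} proved global existence for $\alpha>1$. Bournaveas and Calvez \cite{BC} weakened his assumptions on the data, and obtained both global existence and blow-up results for $\alpha\leq1$. Related results for other interaction kernels are due to Biler, Karch and Lauren\c{c}ot \cite{BKL} and to Lafleche and Salem \cite{LS}. Since $u$ solves the fractal Burgers equation $\partial_t u+\Lambda^\alpha u=u\,\partial_x u$, blow-up is also a form of the shock formation established in \cite{ADV,DDL,KNS}.

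Our purpose is to prove the two theorems of \cite{BC} by elementary means. We state them in a slightly stronger form.

\begin{theorem}[Global existence]\label{global}
Let $0<\alpha\leq 1$ and assume that
\[
\norm{\rho_0}{L^{1/\alpha}}<K_1(\alpha):=\frac{c_\alpha}{16}\, .
\]
Then \eqref{frKS} has a global weak solution satisfying $\norm{\rho(t)}{L^\infty}\leq 1/t$.

If $1<\alpha\leq2$, then for every $\rho_0$ there is a global weak solution satisfying
\[
\norm{\rho(t)}{L^\infty}\leq C(\alpha)\left(Mt^{-1/\alpha}+M^{\alpha/(\alpha-1)}\right) .
\]
In both cases $\rho(t)\in L^p(\R)$ for all $1\leq p\leq\infty$ and all $t>0$.
\end{theorem}

The additional hypothesis $\rho_0\in L^{p_0}$, $p_0>\max(1,1/\alpha)$, made in \cite{BC} is not needed. The proof in \cite{BC} uses the Caffarelli-Silvestre extension together with fractional Sobolev and Gagliardo-Nirenberg inequalities. It leads to a smallness threshold that depends on $p$, so large exponents require a second argument, based on the truncations $(\rho-k)_+$ and on equi-integrability. In \cite{LS} the extension is avoided, but the Sobolev inequality and the dependence on $p$ remain. We keep the $L^p$ energy method of \cite{JL,BC} and replace all these tools by Proposition \ref{prop:dissipation}, which gives one threshold for every $p$. Its proof compares $\rho(x)$ with the values of $\rho$ outside a level set. This idea comes from the elementary proofs of the fractional Sobolev inequality by Savin and Valdinoci \cite{SV} and by Brezis (see \cite[Section 2.1.1]{B}), and it is akin to the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

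\begin{theorem}[Blow-up]\label{BU}
Let $0<\alpha<1$ and assume that $M_1=\int_\R|x|\rho_0(x)\,dx$ satisfies
\[
M_1^{1-\alpha}\leq K_2(\alpha)\,M^{2-\alpha}\, ,\qquad K_2(\alpha):=\frac{\alpha(1-\alpha)}{24^{2-\alpha}\,c_\alpha}\, .
\]
If \eqref{frKS} has a weak solution on $[0,T)$, then $T\leq 24M_1/M^2$. In particular there is no global regular solution.
\end{theorem}

The proofs in \cite{BC,BKL,LS} follow a corrected moment centred at the origin. They must estimate the error caused by the correction, and they use evenness of the density to prevent the cluster from drifting away. (In the arXiv version of \cite{BC}, evenness is absent from the statement but is used in the proof.) We follow instead the mean of $\min(|x-y|,L)$ over pairs of cells. Position then plays no role, the leading aggregation term equals $M^3/3$ for every density, and each remaining term is bounded in one line. Truncated two-particle moments were used by Fournier and Tardy \cite{FT} for the opposite purpose, to rule out explosion in the plane. Our treatment of the diffusion and of the tail follows the one-particle argument of \cite{BKL}.

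Theorem \ref{global} is proved in Section \ref{sec:GE}. Much of that section is the routine construction of solutions, which we include because \cite{BC} gives only the {\em a priori} estimates. Theorem \ref{BU} is proved in Section \ref{sec:BU}, which can be read independently.

\section{Global existence by Chebyshev's inequality: proof of Theorem \ref{global}}
\label{sec:GE}

Let $f\in W^{2,1}(\R)$, let $\beta:\R\to\R$ be non-decreasing, and put $g=\beta(f)$, a bounded function. A change of variable gives
\[
\int_\R g(x)\big(2f(x)-f(x+h)-f(x-h)\big)\,dx=\int_\R\big(g(x+h)-g(x)\big)\big(f(x+h)-f(x)\big)\,dx\geq0\, .
\]
Dividing by $h^2$ and letting $h\to0$, or integrating in $h$ as in \eqref{eq:Lambda}, we obtain
\begin{equation}\label{eq:sign}
-\int_\R \beta(f)f''\,dx\geq0\, ,\qquad \int_\R\beta(f)\Lambda^\alpha f\,dx\geq0\, .
\end{equation}
For $\alpha<2$ the same computation yields, by symmetry in $x$ and $y$,
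\begin{equation}\label{eq:sym}
\int_\R g\,\Lambda^\alpha f\,dx=c_\alpha\iint_{\{f(y)<f(x)\}}\frac{(g(x)-g(y))(f(x)-f(y))}{|x-y|^{1+\alpha}}\,dy\,dx\, .
\end{equation}
The following lower bound is the main step.

\begin{proposition}[Dissipation inequality]\label{prop:dissipation}
Let $0<\alpha\leq1$ and $1<p<\infty$. Every non-negative, non-zero $\rho\in W^{2,1}(\R)$ satisfies
\[
\int_\R\rho^{p-1}\Lambda^\alpha\rho\,dx\ \geq\ \frac{p-1}{p}\,\frac{c_\alpha}{8\norm{\rho}{L^{1/\alpha}}}\int_\R\rho^{p+1}\,dx\, .
\]
\end{proposition}

\begin{proof}
Fix $x$ with $\rho(x)>0$ and define $R$ by $R^\alpha=2\norm{\rho}{L^{1/\alpha}}/\rho(x)$. By Chebyshev's inequality, the set $\{\rho>\rho(x)/2\}$ has measure at most $R$. Hence $\rho(y)\leq\rho(x)/2$ on a subset of $(x-R,x+R)$ of measure at least $R$. For $y$ in this subset,
\[
\big(\rho(x)^{p-1}-\rho(y)^{p-1}\big)\big(\rho(x)-\rho(y)\big)\geq\frac{1-2^{1-p}}{2}\,\rho(x)^p\geq\frac{p-1}{4p}\,\rho(x)^p\, ,
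\]
because $2^{p-1}\geq 1+(p-1)\ln 2\geq (p+1)/2$. The $y$-integral in \eqref{eq:sym}, with $f=\rho$ and $g=\rho^{p-1}$, is therefore at least
\[
\frac{p-1}{4p}\,\rho(x)^p\,\frac{R}{R^{1+\alpha}}=\frac{p-1}{p}\,\frac{\rho(x)^{p+1}}{8\norm{\rho}{L^{1/\alpha}}}\, .
\]
It remains to integrate in $x$.
\end{proof}

\subsection{A regularized problem}

This step is standard; compare \cite{DGV}. For $0<\eps\leq1$, let $\eta_\eps\geq0$ be a smooth, compactly supported mollifier of width $\eps$, and consider
\begin{equation}\label{eq:reg}
\partial_t\rho=\eps\,\partial^2_{xx}\rho-\Lambda^\alpha\rho+\partial_x(u\rho)\, ,\qquad u=\tfrac12\sgn*\rho\, ,\qquad \rho(0)=\eta_\eps*\rho_0\, .
\end{equation}
Its Duhamel formulation is
\begin{equation}\label{eq:duhamel}
\rho(t)=G_t*\rho(0)+\int_0^t G'_{t-s}*(u\rho)(s)\,ds\, ,
\end{equation}
where the probability density $G_t$ is the convolution of the heat kernel at time $\eps t$ with the kernel $P_t$ of $e^{-t\Lambda^\alpha}$. In particular $\norm{G_t'}{L^1}\leq C(\eps t)^{-1/2}$.

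\begin{lemma}[Approximate solutions]\label{lem:reg}
For $0<\alpha\leq2$, problem \eqref{eq:reg} has a non-negative solution of mass $M$ in $C([0,\infty);W^{2,1})\cap C^1([0,\infty);L^1)$, and this solution satisfies \eqref{eq:duhamel}.
\end{lemma}

\begin{proof}
The bilinear map $(f,g)\mapsto f\,(\sgn*g)$ is bounded on $W^{2,1}$. By the contraction principle, \eqref{eq:duhamel} has a local solution, continuous with values in $W^{2,1}$, which extends as long as this norm stays bounded. The right-hand side of \eqref{eq:reg} is continuous with values in $L^1$, so $\rho$ is $C^1$ with values in $L^1$. Integrating \eqref{eq:duhamel} in $x$ gives $\int\rho=M$.

Multiply \eqref{eq:reg} by $\beta(\rho)=-\mathbf 1_{\{\rho<0\}}$ and use \eqref{eq:sign}. The negative part of $\rho$ satisfies $\frac{d}{dt}\int\rho_-\leq\int\partial_x(u\rho_-)=0$, so $\rho\geq0$.

Finally, $(u\rho)'=u\rho'+\rho^2$ and $(u\rho)''=u\rho''+3\rho\rho'$. Since $\norm{f}{L^\infty}\leq\frac12\norm{f'}{L^1}$ for $f\in W^{1,1}$, we get $\norm{u\rho}{W^{2,1}}\leq2M\norm{\rho}{W^{2,1}}$. Gronwall's lemma with the integrable kernel $(t-s)^{-1/2}$, applied to \eqref{eq:duhamel}, then bounds $\norm{\rho(t)}{W^{2,1}}$ on bounded time intervals.
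\end{proof}

\subsection{{\em A priori} estimates}\label{sec:apriori}

We show that the solution $\rho$ of Lemma \ref{lem:reg} obeys the bounds of Theorem \ref{global}, for every $\eps$.

\paragraph{The case $0<\alpha\leq1$.}
Multiply \eqref{eq:reg} by $p\rho^{p-1}$, with $p>1$. The viscous term is non-positive by \eqref{eq:sign}, and the drift contributes $(p-1)\int\rho^{p+1}$. Proposition \ref{prop:dissipation} gives
\begin{equation}\label{eq:Lp}
\frac{d}{dt}\int_\R\rho^p\,dx\leq(p-1)\left(1-\frac{2K_1(\alpha)}{\norm{\rho(t)}{L^{1/\alpha}}}\right)\int_\R\rho^{p+1}\,dx\, .
\end{equation}
The norm $\norm{\rho(t)}{L^{1/\alpha}}$ starts below $K_1(\alpha)$ and remains so. For $\alpha=1$ this is conservation of mass. For $\alpha<1$, inequality \eqref{eq:Lp} with $p=1/\alpha$ shows that the norm decreases whenever it is below $K_1(\alpha)$. The bracket in \eqref{eq:Lp} is thus at most $-1$, for all $t$ and all $p$.

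Set $Z=\left(M^{-1}\int\rho^p\right)^{1/(p-1)}$. H\"older's inequality gives $\int\rho^{p+1}\geq Z\int\rho^p$, so \eqref{eq:Lp} implies $Z'\leq-Z^2$. Hence $Z(t)\leq1/t$, and letting $p\to\infty$ we find $\norm{\rho(t)}{L^\infty}\leq1/t$.

\paragraph{The case $1<\alpha\leq2$.}
Since $\xi e^{-|\xi|^\alpha}\in H^1$, we have $(1+|x|)P_1'\in L^2$, and so $P_1\in W^{1,1}$. By scaling, $\norm{G_t}{L^\infty}+\norm{G_t'}{L^1}\leq Ct^{-1/\alpha}$ with $C$ independent of $\eps$. By \eqref{eq:duhamel}, the finite quantity $N=\sup_{0<t\leq\tau}t^{1/\alpha}\norm{\rho(t)}{L^\infty}$ satisfies
\[
N\leq CM+CMN\sup_{0<t\leq\tau}t^{1/\alpha}\int_0^t(t-s)^{-1/\alpha}s^{-1/\alpha}\,ds= CM+C'M\tau^{1-1/\alpha}N\, .
\]
The choice $\tau=(2C'M)^{-\alpha/(\alpha-1)}$ gives $N\leq2CM$. For $t>\tau$ we run the same argument from the time $t-\tau$. Altogether $\norm{\rho(t)}{L^\infty}\leq2CM\min(t,\tau)^{-1/\alpha}$, which implies the stated bound.

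\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{global}]
Write $\rho^\eps,u^\eps$ for the approximate solutions. For $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:weakeps}
\frac{d}{dt}\int_\R\phi\,\rho^\eps\,dx=\int_\R\left(\eps\phi''-\Lambda^\alpha\phi-u^\eps\phi'\right)\rho^\eps\,dx\, ,
\end{equation}
and the right-hand side is bounded uniformly in $\eps$ and $t$. By Ascoli's theorem and a diagonal argument, there is a sequence $\eps\to0$ along which $\rho^\eps(t)$ converges vaguely to a measure $\rho(t)$ for every $t\geq0$, with $\rho(0)=\rho_0$.

Take $\phi=\chi(\cdot/R)$, where $\chi$ is a cut-off function equal to $1$ near the origin. The right-hand side of \eqref{eq:weakeps} is then $O(R^{-\alpha}+R^{-1})$ as $R\to\infty$, uniformly in $\eps$ and $t$. Therefore $\rho(t)$ has mass $M$, and the convergence holds against all bounded continuous functions.

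For $t>0$ the limit inherits the $L^\infty$ bounds of Section \ref{sec:apriori}. It is thus a function in $L^1\cap L^\infty$, and $u^\eps\to u=\frac12\sgn*\rho$ pointwise and boundedly. Since $\int u^\eps\phi'\rho^\eps=-\frac12\int (u^\eps)^2\phi''$, and likewise for the limit, dominated convergence turns the time integral of \eqref{eq:weakeps} into \eqref{eq:weak}.
\end{proof}

\section{Blow-up by a two-cell moment: proof of Theorem \ref{BU}}
\label{sec:BU}

In this section $0<\alpha<1$, and $\rho$ is a weak solution on $[0,T)$. For a bounded Lipschitz function $\phi$, formula \eqref{eq:Lambda} becomes the absolutely convergent integral
\[
\Lambda^\alpha\phi(x)=c_\alpha\int_\R\frac{\phi(x)-\phi(x+h)}{|h|^{1+\alpha}}\,dh\, .
\]
We abbreviate $d\mu_t=\rho(t,x)\rho(t,y)\,dx\,dy$, a measure on $\R^2$ of total mass $M^2$.

\begin{lemma}[Testing against pairs]\label{lem:pairs}
Let $\phi$ be even, bounded and Lipschitz. Then $I(t)=\iint\phi(x-y)\,d\mu_t$ is Lipschitz, and for almost every $t$,
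\begin{equation}\label{eq:pairs}
I'(t)=-2\iint(\Lambda^\alpha\phi)(x-y)\,d\mu_t-\iint\phi'(x-y)\big(u(t,x)-u(t,y)\big)\,d\mu_t\, .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, the mollified density $\rho_\delta=\eta_\delta*\rho$ satisfies $\partial_t\rho_\delta=-\Lambda^\alpha\rho_\delta+\partial_x j_\delta$, where $j_\delta=\eta_\delta*(u\rho)$. For fixed $\delta$ the right-hand side is bounded in $L^1$. We may therefore differentiate and move the operators onto $\phi$:
\[
\frac{d}{dt}\iint\phi(x-y)\rho_\delta(x)\rho_\delta(y)\,dx\,dy=-2\iint\Big[(\Lambda^\alpha\phi)(x-y)\rho_\delta(x)+\phi'(x-y)j_\delta(x)\Big]\rho_\delta(y)\,dx\,dy\, .
\]
Integrate in time and let $\delta\to0$. The functions $\phi$, $\phi'$, $\Lambda^\alpha\phi$ are bounded, while $\rho_\delta\to\rho$ and $j_\delta\to u\rho$ in $L^1$ at each time, with bounded norms. In the limit the drift term is $-2\iint\phi'(x-y)u(t,x)\,d\mu_t$. As $\phi'$ is odd, exchanging $x$ and $y$ gives \eqref{eq:pairs}.
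\end{proof}

\begin{proof}[Proof of Theorem \ref{BU}]
We apply Lemma \ref{lem:pairs} with
\[
\phi(x)=\min(|x|,L)\, ,\qquad L^{1-\alpha}=\frac{\alpha(1-\alpha)}{24\,c_\alpha}\,M\, .
\]
With this choice the hypothesis of the theorem reads $M_1\leq ML/24$.

\paragraph{Diffusion.} Since $|\phi(x+h)-\phi(x)|\leq\min(|h|,L)$,
\begin{equation}\label{eq:diff}
|\Lambda^\alpha\phi|\leq c_\alpha\int_\R\frac{\min(|h|,L)}{|h|^{1+\alpha}}\,dh=\frac{2c_\alpha L^{1-\alpha}}{\alpha(1-\alpha)}=\frac{M}{12}\, .
\end{equation}

\paragraph{Aggregation.} As $u$ is non-decreasing, the last integrand in \eqref{eq:pairs} equals $|u(x)-u(y)|$ for $|x-y|<L$, and vanishes for $|x-y|>L$. The substitution $a=u(x)$, $b=u(y)$ gives
\[
\iint|u(x)-u(y)|\,d\mu_t=\int_{-M/2}^{M/2}\int_{-M/2}^{M/2}|a-b|\,da\,db=\frac{M^3}{3}\, .
\]
For $|x-y|\geq L$ we have $|u(x)-u(y)|\leq M=\frac ML\phi(x-y)$, so these pairs contribute at most $\frac ML I$ to this integral.

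\paragraph{Conclusion.} Inserting both estimates in \eqref{eq:pairs},
\begin{equation}\label{eq:ode}
I'\leq\frac{M^3}{6}-\frac{M^3}{3}+\frac ML\,I=\frac ML\left(I-\frac{M^2L}{6}\right).
\end{equation}
Initially $I(0)\leq\iint(|x|+|y|)\,d\mu_0=2MM_1\leq M^2L/12$. Gronwall's lemma yields, for $t<T$,
\[
0\leq I(t)\leq I(0)-\left(\frac{M^2L}{6}-I(0)\right)\left(e^{Mt/L}-1\right)\leq 2MM_1-\frac{M^3}{12}\,t\, .
\]
Hence $T\leq24M_1/M^2$.
\end{proof}

\begin{remark}[On the first moment]
By \eqref{eq:ode}, the translation invariant condition $I(0)<M^2L/6$ already excludes global weak solutions. It makes sense for every $\rho_0\in L^1$.
\end{remark}

\begin{remark}[On the case $\alpha=1$]
The integral in \eqref{eq:diff} diverges at $\alpha=1$, and $K_2(\alpha)\to0$ as $\alpha\nearrow1$. This is consistent with the global regularity of the critical Burgers equation \cite{KNS}, and with the theorem of Burczak and Granero-Belinch\'on \cite{BG} that on the circle no mass is large enough to cause blow-up when $\alpha=1$.
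\end{remark}

\end{document}
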